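\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ov}{\overline}
\newcommand{\adeg}{\widehat{\deg}}
\newcommand{\hh}{\widehat{h}}
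\newcommand{\mah}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\GVF}{GVF}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\cdiv}{div}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\title[A short proof of the continuity of heights]{A short proof of the continuity of heights in families, and limit heights in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Destic, Hultberg and Szachniewicz proved that arithmetic intersection numbers vary continuously in flat projective families over a globally valued field. We give a short proof of this theorem in its full generality, by averaging the induction formula for local heights over a compact torus.

The same estimate computes the limit height of a complete intersection of small translates of hypersurfaces in a toric variety. The limit is the value conjectured by Gualdi minus an explicit term. This term vanishes under a mild hypothesis, and an example shows that it cannot be omitted in general.
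\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorems of B\'ezout and Bernstein, the degree of a general complete intersection in a toric variety depends only on the Newton polytopes of its equations. Behind this lies the constancy of degrees in flat families. Heights are not constant in flat families. The main theorem of Destic, Hultberg and Szachniewicz \cite[Theorem 3.1]{DHS} says that they are continuous on a suitable analytification of the base, and these authors apply it to a conjecture of Gualdi on limit heights. In this article we prove the theorem and treat the application by means of one estimate.

We begin with the application. Let $1\le m\le n$ and $d=n-m$. Let $f_1,\dots,f_m$ be non-zero Laurent polynomials on $\bbT=\Gm^n$ over a number field $K$, and let $T$ be a proper toric variety with torus $\bbT$. The equations
\[
f_1(t_1^{-1}z)=\dots=f_m(t_m^{-1}z)=0
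\]
define an intersection cycle on $\bbT\times\bbT^m$, whose closure in $T\times\bbT^m$ we call $V$. For a fixed general $t\in\bbT^m$ they define a $d$-cycle on $\bbT$, whose closure in $T$ we call $Z_t$. Let $\pi$ be the projection to $\bbT^m$. Given divisors $D_0,\dots,D_d$ on $T$, put
\begin{equation}\label{eq:E}
E=\sum_W \operatorname{mult}_W(V)\,\deg(D_0\cdots D_d\mid W_\eta)\,[\pi(W)].
\end{equation}
Here $W$ runs over the components of $V$ for which $\pi(W)$ is a hypersurface, and $W_\eta$ is the generic fibre of $W\to\pi(W)$. Let $\hh(E)$ be the normalised height of this divisor, that is, the weighted sum of the local Mahler measures of an equation for it.

\begin{theorem}[Theorem \ref{thm:toric}]\label{thm:intro_toric}
Let $\ov D_0,\dots,\ov D_d$ be semipositive toric adelic divisors on $T$ with roof functions $\theta_{i,v}$, and let $\rho_{i,v}$ be the Ronkin functions of $f_i$. Every generic sequence of small points $(\zeta_j)_j$ in $\bbT^m(\ov\bbQ)$ satisfies
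\[
\lim_{j\to\infty}\adeg(\ov D_0,\dots,\ov D_d\mid Z_{\zeta_j})
=\sum_v n_v\MI(\theta_{0,v},\dots,\theta_{d,v},\rho_{1,v}^\vee,\dots,\rho_{m,v}^\vee)-\hh(E).
\]
\end{theorem}

Gualdi's conjecture \cite[Conjecture 6.4.4]{Gua18a} is this formula without the last term. Gualdi and Sombra studied it for torsion points, first for two lines in the plane \cite{GS25} and then for $m=2$ \cite{GS24}. The general case is asserted in \cite[Theorem 1.1]{DHS}. We have $E=0$, for instance, if the $f_i$ are absolutely irreducible and $Z_t\ne0$ for general $t$ (Corollary \ref{cor:gualdi}). Some hypothesis is needed, however. In Example \ref{ex:counter} the limit is $0$ and the sum of mixed integrals is $\log3$. Thus \cite[Theorem 1.1]{DHS} and the main theorem of \cite{GS24}, as stated in the arXiv versions, require a correction. The term $\hh(E)$ is lost in \cite[Lemma 4.1]{DHS}, where the generic fibre of $V$ is replaced by all of $V$. Theorem \ref{thm:intro_toric} proves the conjectured formula in every case in which it is true.

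We turn to the main theorem, which needs no correction. Its terms are recalled in Sections \ref{sec:prelim} and \ref{sec:bundles}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro_main}
Let $S$ be a scheme of finite type over a globally valued field, let $\cX\to S$ be flat and projective of relative dimension $d$, and let $\ov\cL_0,\dots,\ov\cL_d$ be globally integrable line bundles on $\cX$ over $S$. Then $\adeg(\ov\cL_0,\dots,\ov\cL_d\mid\cX_s)$ is a continuous function of $s\in S_{\GVF}$.
\end{theorem}

From \cite{DHS} we keep the plan of writing this function as a uniform limit of heights of resultants, as well as the final passage to limits of metrics. There the plan is carried out with Veronese embeddings. This requires the formula of Chen and Moriwaki for Fubini--Study heights \cite[Theorem B(1)]{CM}, a comparison of Fubini--Study and Weil metrics, and an appendix on Mahler measures over products of spheres whose dimensions tend to infinity. The other route known to us, suggested in \cite{DHS} and adopted in \cite[\S2.2]{Hul}, rests on the Deligne pairing of adelic line bundles on quasi-projective varieties \cite[Theorem 4.1.3]{YZ}.

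We use none of these results. Averaging the formula that defines local heights shows that an intersection number for Weil metrics differs from the height of a resultant by at most a multiple of the degrees (Proposition \ref{prop:average} and Corollary \ref{cor:height}). We then raise each coordinate to the power $\ell$. The number of coordinates stays the same, so the error bound grows like $\ell^d$, while the intersection number is multiplied by exactly $\ell^{d+1}$. To deduce Theorem \ref{thm:intro_toric} from the same proposition, all we need to know about small points is Zhang's inequality and Bilu's theorem. Polarised globally valued fields, Yuan's theorem, arithmetic Demailly approximation and non-Archimedean differential forms do not enter.

The ingredients have a history. Heights were compared with Chow forms, using averages over spheres, by Philippon \cite{Phi}, Soul\'e \cite{Sou} and Bost, Gillet and Soul\'e \cite{BGS}; for mixed resultants see R\'emond \cite{Rem}. The limit over power maps is Tate's, and it is applied to subvarieties of tori in \cite{DP}. Ronkin metrics are due to Gualdi \cite{Gua18b}, and their mean value property is also used in \cite{GS24,DHS}. Lemma \ref{lem:small} is a variant of known equidistribution statements \cite{Yua,CLT}, and we prove it by the perturbation method of \cite{SUZ}.

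Section \ref{sec:prelim} collects definitions and standard facts. Section \ref{sec:product} proves Theorem \ref{thm:intro_main}. Section \ref{sec:average} proves Theorem \ref{thm:intro_toric} and gives the example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Globally valued fields}

A \emph{globally valued field} (GVF) is a field $F$ with a function $h$ from finite tuples in $F$ to $\{-\infty\}\cup\bbR_{\ge0}$, subject to the following axioms \cite{BDHS}. The function is symmetric, equals $-\infty$ exactly at zero tuples, and vanishes on $F^\times$ and at $(1,1)$. Moreover, for some constant $e$,
\[
h(x\otimes y)=h(x)+h(y),\qquad h(x)\le h(x,y),\qquad h(x+y)\le h(x,y)+e.
\]
We put $\height(a)=h(a,1)$. The height of a polynomial is that of its tuple of coefficients.

If $F$ is countable, there is a measure space $(\Omega,\nu)$ of absolute values on $F$ with
\[
h(x)=\int_\Omega\log\max_i|x_i|_\omega\,d\nu(\omega),
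\]
see \cite[Corollary 1.3]{BDHS}. As in \cite[\S3.1]{DHS}, we discard the trivial absolute value and normalise the Archimedean ones by $|2|_\omega=2$. Note that $\height(2)=\int\log^+|2|_\omega\,d\nu$, and that one may take $e=\height(2)$. Over an uncountable GVF, intersection numbers are computed over a countable field of definition. Over a finite field all heights and arithmetic intersection numbers vanish, so in choosing general sections we may assume $F$ infinite. A number field $K$ carries the weights $n_v=[K_v:\bbQ_v]/[K:\bbQ]$.

\subsection{GVF analytification}

Let $S$ be of finite type over a GVF $K$. A point $s$ of $S_{\GVF}$ is a point of $S$ together with a height $h_s$ on its residue field which extends that of $K$. The topology is the coarsest one in which preimages of constructible subsets of $S$ are open and $s\mapsto h_s(f)$ is continuous for each tuple $f$ of regular functions on an open subset of $S$.

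This space is locally compact. To see this, let $S=\Spec K[a_1,\dots,a_q]$. A point $s$ is determined by the function $h_s$ on tuples in $\cO(S)$, and the topology is that of pointwise convergence. Each $h_s(f)$ is bounded above on the set where $h_s(1,a_1,\dots,a_q)\le b$, and the axioms pass to pointwise limits. So this set is compact by Tychonoff's theorem.

\subsection{Intersection numbers}\label{sec:local}

Throughout, $k$ denotes either $\bbC$ or an algebraically closed field, complete for a non-trivial non-Archimedean absolute value. Let $Z$ be an effective $d$-cycle on a projective $k$-scheme $X$. Sections of line bundles \emph{meet $Z$ properly} if, for each $q$, the common zeros in $|Z|$ of any $q$ of them form a set of dimension at most $\dim Z-q$. We use this term for cycles on other schemes too. Given line bundles $L_0,\dots,L_d$, we write
\[
\delta_i=\deg(L_0\cdots L_{i-1}L_{i+1}\cdots L_d\mid Z).
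\]
Sections $x_1,\dots,x_r$ generating a line bundle define the \emph{Weil metric} $\|s\|=|s|/\max_j|x_j|$ on it, which is semipositive.

Let $\ov L_0,\dots,\ov L_d$ be semipositive, with global sections $s_0,\dots,s_d$ meeting $Z$ properly. Their local intersection number is $0$ for $d=-1$, and in general it is given by the induction formula
\begin{equation}\label{eq:induction}
\lambda(s_0,\dots,s_d\mid Z)=\lambda(s_0,\dots,s_{d-1}\mid\cdiv s_d\cdot Z)-\int_{X^{\an}}\log\|s_d\|\,d\mu .
\end{equation}
Here $\mu$ is the measure $c_1(\ov L_0)\cdots c_1(\ov L_{d-1})$ on $Z$. It is positive of mass $\delta_d$. If $k$ is non-Archimedean and the metrics are Weil metrics, then $\mu$ has finite support, as it does for all model metrics. The number $\lambda$ is symmetric and multilinear in the pairs $(\ov L_i,s_i)$. For these basic facts see \cite[Chapter 3]{CM} or \cite[\S1]{GH}.

Over a GVF one chooses the $s_i$ over the ground field and defines
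\[
\adeg(\ov L_0,\dots,\ov L_d\mid Z)=\int_\Omega\lambda_\omega(s_0,\dots,s_d\mid Z)\,d\nu(\omega),
\]
see \cite[Chapter 4]{CM}. The distance between two families of metrics on one line bundle is the upper integral over $\Omega$ of $\sup\bigl|\log(\|\cdot\|_\omega/\|\cdot\|'_\omega)\bigr|$. Changing one family at a time in \eqref{eq:induction}, we get for semipositive families
\begin{equation}\label{eq:lipschitz}
\bigl|\adeg(\ov L_0,\dots,\ov L_d\mid Z)-\adeg(\ov L{}'_0,\dots,\ov L{}'_d\mid Z)\bigr|\le\sum_i\delta_i\dist(\ov L_i,\ov L{}'_i).
\end{equation}

\subsection{Mahler measures}

For a Laurent polynomial $P$ over $k$, let $\|P\|$ be the largest absolute value of a coefficient. If $k=\bbC$, let $\mah(P)$ be the mean of $\log|P|$ over the compact torus. Otherwise let $\mah(P)=\log\|P\|$. For a polynomial in $u_1,\dots,u_r$, Mahler's classical inequality \cite[Lemma 1.6.10]{BG} gives
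\begin{equation}\label{eq:mahler}
\bigl|\mah(P)-\log\|P\|\bigr|\le\log^+|2|\cdot\sum_j\deg_{u_j}P .
\end{equation}
If $P$ is a linear form, then moreover $\mah(P)\ge\log\|P\|$, by Jensen's formula in the variable with the largest coefficient.

For a tuple $p=(p_\alpha)$ of Laurent polynomials we define $\mah(p)$ in the same way, using $\max_\alpha|p_\alpha|$ or $\max_\alpha\|p_\alpha\|$. Over a number field we put $\hh(p)=\sum_vn_v\mah_v(p)$, and $\hh(\cdiv g)=\hh(g)$ for a non-zero Laurent polynomial $g$.

\subsection{Toric varieties}\label{sec:toric}

This subsection is needed only in Section \ref{sec:average}. We refer to \cite{BPS} for details. A semipositive toric adelic divisor $\ov D$ on $T$ is described by a lattice polytope $\Delta\subset\bbR^n$ and continuous concave \emph{roof functions} $\theta_v$ on $\Delta$, almost all zero. Its Green function on $\bbT_v^{\an}$ is
\begin{equation}\label{eq:green}
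z\longmapsto\max_{\xi\in\Delta}\Bigl(\theta_v(\xi)+\sum_i\xi_i\log|z_i|_v\Bigr).
\end{equation}
By \cite[Theorem 5.2.5]{BPS}, the intersection number of $n+1$ such divisors on $T$ is $\sum_vn_v\MI(\theta_{0,v},\dots,\theta_{n,v})$. The mixed integral is defined in terms of the sup-convolution $\boxplus$ by
\[
\MI(\theta_0,\dots,\theta_n)=\sum_{\emptyset\ne I\subset\{0,\dots,n\}}(-1)^{n+1-|I|}\int\boxplus_{i\in I}\,\theta_i .
\]

Let $f$ be a non-zero Laurent polynomial, and suppose that the fan of $T$ refines the normal fan of its Newton polytope. This polytope then defines a divisor $M$, and the terms of $f$ generate $\cO(M)$. The \emph{Ronkin function} of $f$ is given by
\[
\rho_v(-\log|z_1|_v,\dots,-\log|z_n|_v)=-\mah_v\bigl(t\mapsto f(t^{-1}z)\bigr).
\]
With the Green functions $-\rho_v$, the divisor $M$ becomes a semipositive toric adelic divisor $\ov M$, whose roof functions are the Legendre--Fenchel duals $\rho_v^\vee$ \cite[Proposition 2.10 and Lemma 5.11]{Gua18b}. At a finite place its metric is the Weil metric of the terms of $f$.

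\section{Intersection product}\label{sec:product}

This section is devoted to the following theorem of \cite{DHS}.

\begin{theorem}\label{thm:main}
Let $S$ be a scheme of finite type over a GVF $K$, let $\cX\to S$ be flat and projective of relative dimension $d$, and let $\ov\cL_0,\dots,\ov\cL_d$ be globally integrable line bundles on $\cX$ over $S$. Then
\[
\Phi(s)=\adeg(\ov\cL_0,\dots,\ov\cL_d\mid\cX_s)
\]
is a continuous function on $S_{\GVF}$.
\end{theorem}

\subsection{Lattice line bundles and their limits}\label{sec:bundles}

The following classes are those of \cite[\S\S3.1, 3.4]{DHS}. A metrised line bundle on $\cX$ is \emph{simple} if it is the pullback of $\cO(1)$, with the Weil metrics of the coordinates, under a closed immersion into a projective space over $S$. A \emph{lattice line bundle} is a $\bbQ$-linear combination of simple ones. It is \emph{semipositive} if, for each $s\in S_{\GVF}$, its metrics on $\cX_s$ are semipositive at almost all places.

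A \emph{globally semipositive} line bundle is a limit of a sequence of semipositive lattice line bundles with the same underlying bundle. Convergence means that the distance on $\cX_s$ tends to $0$, uniformly for $s$ in any compact subset of $S_{\GVF}$. Differences of globally semipositive line bundles are \emph{globally integrable}. Intersection numbers extend to these classes by \eqref{eq:lipschitz} and multilinearity.

\subsection{Resultants}

Let $B$ be a regular affine variety over a field $F$, and let $\pi\colon\cY\to B$ be flat and projective of relative dimension $d$. Sections $s=(s_0,\dots,s_d)$ of line bundles which meet $\cY$ properly define an effective divisor
\[
\Res(s)=\pi_*(\cdiv s_0\cdots\cdiv s_d\cdot[\cY])
\]
on $B$. All the classical properties of resultants that we need are cases of the next lemma.

\begin{lemma}\label{lem:basechange}
Let $\phi\colon B'\to B$ be a morphism of regular affine varieties. If the pullback $s'$ of $s$ meets $\cY'=\cY\times_BB'$ properly, then $\phi^*\Res(s)$ is defined and equals $\Res(s')$.
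\end{lemma}

\begin{proof}
Let $\Gamma\subset B$ be the image of the common zero locus of the $s_i$. By hypothesis $\dim\phi^{-1}\Gamma<\dim B'$. So the pullback is defined, and it suffices to prove the equality in the Chow group of $\phi^{-1}\Gamma$. Since $B$ and $B'$ are regular, $\phi$ is a regular embedding into some $\bbA^q_B$ followed by the projection. Its Gysin map $\phi^!$ commutes with proper pushforward and with intersection by Cartier divisors \cite[Theorems 6.2 and 6.4, Proposition 6.6]{Ful}, and flatness gives $\phi^![\cY]=[\cY']$. Now apply $\phi^!$ to the definition of $\Res(s)$.
\end{proof}

Let $Z$ be an effective $d$-cycle on a projective $F$-scheme $X$. For $0\le i\le d$, let $x_i=(x_{i1},\dots,x_{ir_i})$ be sections generating a line bundle $L_i$. They need not define an embedding. Let $\bbA$ be the affine space with coordinates $u_{ij}$. The sections $u_i\cdot x_i=\sum_ju_{ij}x_{ij}$ meet $Z\times\bbA$ properly, since over each point of $X$ they are independent linear forms. Working with each component of $Z$ and adding up, we obtain a divisor $\Res$ on $\bbA$. An equation $R\in F[u_0,\dots,u_d]$ for it is called a \emph{resultant} of $Z$. It is unique up to $F^\times$ and remains a resultant over any extension of $F$. For $d=-1$ a resultant is any non-zero constant.

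If $a\cdot x_d$ meets $Z$ properly, then Lemma \ref{lem:basechange} shows that
\begin{equation}\label{eq:cut}
R(u_0,\dots,u_{d-1},a)\ \text{ is a resultant of }\ \cdiv(a\cdot x_d)\cdot Z .
\end{equation}
Suppose that $F$ is algebraically closed and that $a_1\cdot x_1,\dots,a_d\cdot x_d$ meet $Z$ properly, in the $0$-cycle $\sum e_z[z]$. Iterating \eqref{eq:cut} gives Poisson's formula
\begin{equation}\label{eq:poisson}
R(u_0,a_1,\dots,a_d)=\gamma\prod_z\bigl(u_0\cdot x_0(z)\bigr)^{e_z},\qquad\gamma\in F^\times,
\end{equation}
where $L_0$ is trivialised at each $z$. Hence $R$ has degree $\delta_0$ in $u_0$, and likewise degree $\delta_i$ in $u_i$.

\begin{lemma}\label{lem:family}
Let $\cX\to S$ be as in Theorem \ref{thm:main}, and let $x_0,\dots,x_d$ be tuples of generating sections of line bundles on $\cX$. Then $S$ has a finite partition into locally closed subvarieties $S'$, each carrying a polynomial $R\in\cO(S')[u]$ whose value at every $s\in S'$ is a resultant of $\cX_s$. In particular, the height of a resultant of $\cX_s$ is continuous on $S_{\GVF}$.
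\end{lemma}

\begin{proof}
By noetherian induction we may assume $S$ integral and shrink it at will. So we may assume that $S$ is regular and affine, and that the divisor $\Res$ of the sections $u_i\cdot x_i$ on $\cX\times\bbA\to S\times\bbA$ has an equation $R$. Given $s\in S$, let $S''$ be a regular affine dense open subset of its closure. Apply Lemma \ref{lem:basechange} to $S''\times\bbA\to S\times\bbA$ and restrict to the generic point $s$ of $S''$. This proves the first claim. The second follows from the definition of the topology.
\end{proof}

\subsection{Heights of resultants}

Take $F=k$, give the $L_i$ any semipositive metrics, and fix a resultant $R$ of $Z$.

\begin{lemma}\label{lem:constant}
The number
\[
c(Z,R)=\lambda(a_0\cdot x_0,\dots,a_d\cdot x_d\mid Z)+\log|R(a)|
\]
is the same for all $a\in\bbA(k)$ such that the $a_i\cdot x_i$ meet $Z$ properly.
\end{lemma}

\begin{proof}
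By \eqref{eq:induction}, the first summand is $-\sum e_z\log\|a_0\cdot x_0(z)\|$ plus terms not involving $a_0$. By \eqref{eq:poisson}, the sum is therefore independent of $a_0$, and by symmetry of each $a_i$. Any two admissible tuples can be turned into the same general tuple by changing one entry at a time, and they stay admissible because the $x_i$ have no base points.
\end{proof}

Now let $\phi_i$ be a tuple of $r_i$ Laurent polynomials in its own set of variables $t_i$, and put $s_i(t_i)=\phi_i(t_i)\cdot x_i$. The value of $s_i$ at a point $z\in X^{\an}$ is a Laurent polynomial in $t_i$ with coefficients in the normed line $L_i(z)$. Let $\mah_z(s_i)$ be its Mahler measure.

\begin{proposition}\label{prop:average}
If $k$ is non-Archimedean, assume that the metrics are Weil metrics. Suppose that $0\le\mah_z(s_i)\le\varepsilon_i$ for all $i$ and all $z\in X^{\an}$. Then $P=R(\phi_0(t_0),\dots,\phi_d(t_d))$ satisfies
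\[
0\le\mah(P)-c(Z,R)\le\sum_{i=0}^d\varepsilon_i\delta_i .
\]
\end{proposition}

\begin{proof}
We use induction on $d$. For $d=-1$ we have $\mah(P)=\log|R|=c(Z,R)$. Let $d\ge0$. Since $\mah_z(s_d)$ is finite everywhere, $s_d(t)$ meets $Z$ properly for all $t$ off the zero set of some Laurent polynomial $Q_0\ne0$. For such $t$, the cycle $Z'=\cdiv s_d(t)\cdot Z$ has the same degrees $\delta_0,\dots,\delta_{d-1}$ as $Z$. By \eqref{eq:cut} it has the resultant $R'=R(\,\cdot\,,\phi_d(t))$, and \eqref{eq:induction} reads
\[
c(Z',R')=c(Z,R)+\int\log\|s_d(t)\|\,d\mu ,
\]
with $\mu$ independent of $t$. The induction hypothesis thus gives
\begin{equation}\label{eq:step}
0\le\mah\bigl(P(\,\cdot\,,t)\bigr)-c(Z,R)-\int\log\|s_d(t)\|\,d\mu\le\sum_{i<d}\varepsilon_i\delta_i .
\end{equation}
We claim that
\begin{equation}\label{eq:averaged}
0\le\mah(P)-c(Z,R)-\int\mah_z(s_d)\,d\mu(z)\le\sum_{i<d}\varepsilon_i\delta_i .
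\end{equation}
This suffices, because the last integral lies between $0$ and $\varepsilon_d\delta_d$.

If $k=\bbC$, integrate \eqref{eq:step} over the compact torus. Fubini's theorem applies since $\log|P|$ and $\log\|s_d\|$ are bounded above there.

Let $k$ be non-Archimedean, and consider points $t$ over $k$ with coordinates of absolute value $1$. A non-zero Laurent polynomial $Q$ over a valued extension of $k$ satisfies $|Q(t)|=\|Q\|$ as soon as the reduction of $t$ avoids a certain proper closed subset. The residue field of $k$ is infinite, so one $t$ achieves this for finitely many $Q$ at once. Choose it for $Q_0$, for the non-zero coefficients of $P$ with respect to $t_0,\dots,t_{d-1}$, and for the values of $s_d$ at the finitely many points in the support of $\mu$. For this $t$, \eqref{eq:step} is exactly \eqref{eq:averaged}.
\end{proof}

Over a GVF, choose $a$ in Lemma \ref{lem:constant} over the ground field. The product formula for $R(a)$ gives
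\begin{equation}\label{eq:global}
\adeg(\ov L_0,\dots,\ov L_d\mid Z)=\int_\Omega c_\omega(Z,R)\,d\nu(\omega).
\end{equation}

\begin{corollary}\label{cor:height}
Give each $L_i$ the Weil metric of $x_i$, and put $C=\sum_ir_i\delta_i$. Over $k$ we have $\bigl|c(Z,R)-\log\|R\|\bigr|\le2C\log^+|2|$. Over a GVF we have
\[
\bigl|\adeg(\ov L_0,\dots,\ov L_d\mid Z)-h(R)\bigr|\le2C\height(2).
\]
\end{corollary}

\begin{proof}
Take $\phi_i(u_i)=u_i$. The value of $s_i$ at any point is a linear form in $r_i$ variables whose largest coefficient has norm $1$. So Proposition \ref{prop:average} applies with $\varepsilon_i=r_i\log^+|2|$, and $c(Z,R)$ is within $C\log^+|2|$ of $\mah(R)$. By \eqref{eq:mahler}, so is $\log\|R\|$. The second claim follows by \eqref{eq:global}.
\end{proof}

\subsection{Continuity of the intersection product}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By flatness, the degrees $\delta_i$ of the fibres are bounded on $S$.

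Suppose first that each $\ov\cL_i$ is simple, with coordinates $x_i$. For $\ell\ge1$, the sections $x_{i1}^\ell,\dots,x_{ir_i}^\ell$ generate $\cL_i^{\otimes\ell}$, and their Weil metric is the metric of $\ov\cL{}_i^{\otimes\ell}$. Let $R_{\ell,s}$ be a resultant of $\cX_s$ for these sections. Passing to them multiplies $\Phi$ by $\ell^{d+1}$ and $\delta_i$ by $\ell^d$, and leaves $r_i$ unchanged. Corollary \ref{cor:height} therefore gives
\[
\Bigl|\Phi(s)-\frac{h_s(R_{\ell,s})}{\ell^{d+1}}\Bigr|\le\frac{2\height(2)}{\ell}\sum_ir_i\delta_i .
\]
The number $\height(2)$ depends only on $K$, and $h_s(R_{\ell,s})$ is continuous by Lemma \ref{lem:family}. So $\Phi$ is a uniform limit of continuous functions.

The case of lattice line bundles follows by multilinearity. If the $\ov\cL_i$ are globally semipositive, then by \eqref{eq:lipschitz} the function $\Phi$ is a limit of continuous functions, uniformly on compact sets. It is continuous because $S_{\GVF}$ is locally compact. Multilinearity now gives the globally integrable case.
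\end{proof}

\subsection{Trivially valued fields}

A variant in \cite[\S3.5]{DHS} concerns a trivially valued field $K$, and allows on $\cO(1)$ the quotient metric of any norm. It is covered by the same argument. In suitable coordinates such a metric is $|s|/\max_jw_j|x_j|$ with real $w_j>0$. Local intersection numbers can be computed over a valued extension $k$ whose value group contains the $w_j$, and there this is the Weil metric of rescaled coordinates. Write a resultant of $\cX_s$ as $\sum R_\alpha(s)u^\alpha$. The local part of Corollary \ref{cor:height} shows that the intersection number is $\log\max\{w^\alpha:R_\alpha(s)\ne0\}$. By Lemma \ref{lem:family} this is continuous for the constructible topology, and uniform limits of metrics are treated as above.

\section{Average intersections}\label{sec:average}

We return to the notation $f_i$, $T$, $V$, $Z_t$ and $E$ of the introduction. A sequence $(\zeta_j)_j$ in $\Gm^N(\ov\bbQ)$ is \emph{generic} if each proper closed subset contains only finitely many of its terms, and \emph{small} if $h(1,\zeta_j)\to0$. Resultants reduce Theorem \ref{thm:intro_toric} to the following statement about points.

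\begin{lemma}\label{lem:small}
Let $p=(p_0,\dots,p_r)$ be a non-zero tuple of Laurent polynomials in $N$ variables over $K$, with greatest common divisor $g$. If $(\zeta_j)_j$ is generic and small, then $h(p(\zeta_j))\to\hh(p)-\hh(g)$.
\end{lemma}

\begin{proof}
Since $\mah_v(gp')=\mah_v(g)+\mah_v(p')$, we may assume that the $p_i$ are polynomials without common factor, and that $p_0\ne0$. Let $e$ be their largest degree. Their homogenisations $\tilde p_i$ of degree $e$ have a base locus of codimension at least $2$ in $\bbP^N$. Put
\[
G_v(t)=\log\max_i|p_i(t)|_v-e\log\max(1,|t_1|_v,\dots,|t_N|_v).
\]

\emph{Lower bound.} Let $Y\subset\bbP^N\times\bbP^r$ be the closure of the graph of $p$. Let $\ov H$ and $\ov A$ be the pullbacks to $Y$ of the two bundles $\cO(1)$ with their Weil metrics. Then $H^N=1$ and $\ov H{}^{N+1}=0$, and $c_1(\ov H)_v^N$ is the Haar measure of the compact torus or the Dirac mass at the Gauss point. Apply \eqref{eq:induction} to the coordinate $y_0$ of $A$ and to the section $\tilde p_0$ of $eH$, and subtract. The cycle $\cdiv y_0-\cdiv\tilde p_0$ lies over the base locus, so its $\ov H$-height is zero by the projection formula. Hence
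\[
\ov H{}^N\cdot\ov A=\ov H{}^N\cdot(\ov A-e\ov H)=\sum_vn_v\int G_v\,c_1(\ov H)_v^N=\hh(p).
\]
Zhang's inequality \cite[Theorem 1.10]{Zha} states that, for $\ov L$ semipositive with $L$ ample, $\liminf h_{\ov L}\ge\ov L{}^{N+1}/((N+1)L^N)$ along any generic sequence in $Y$. Apply it to $\ov L=q\ov H+\ov A$ and the points $(\zeta_j,p(\zeta_j))$, whose $\ov H$-heights tend to $0$. This gives
\[
\liminf_jh(p(\zeta_j))\ge\frac{q^N\,\ov H{}^N\cdot\ov A+O(q^{N-1})}{q^N+O(q^{N-1})} .
\]
Letting $q\to\infty$, we find $\liminf_jh(p(\zeta_j))\ge\hh(p)$. The same bound holds for each conjugate $p^\iota$, where $\iota\colon K\to\ov\bbQ$, because $\hh(p^\iota)=\hh(p)$.

\emph{Upper bound.} It is now enough to bound the mean over $\iota$ from above. Let $\mu_{j,v}$ be the uniform probability measure on the conjugates of $\zeta_j$ over $\bbQ$ in $\Gm^N(\bbC_v)$. Then
\[
\frac1{[K:\bbQ]}\sum_\iota h(p^\iota(\zeta_j))=e\,h(1,\zeta_j)+\sum_vn_v\int G_v\,d\mu_{j,v}.
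\]
At a finite place, $G_v\le\mah_v(p)$ everywhere. At an infinite place, $\mu_{j,v}$ converges weakly to the Haar measure of the compact torus by Bilu's theorem \cite{Bil}. As $G_v$ is upper semicontinuous and bounded above, $\limsup_j\int G_v\,d\mu_{j,v}\le\mah_v(p)$. So the upper limit of the mean is at most $\hh(p)$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $\ov D$ be a semipositive toric adelic divisor. After adding constants to finitely many of its Green functions, it is a limit, for $\dist$, of adelic divisors $\ov D{}'$ such that some multiple $q\ov D{}'$ carries the Weil metrics of a tuple of generating sections over $K$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite set of places, containing the infinite ones, outside which $\theta_v=0$. Adding constants, assume $\theta_v>0$ for $v\in\Sigma$. Fix a place $v_0\notin\Sigma$ and $\varepsilon>0$. Let $\Xi$ be the vertex set of a rational triangulation of $\Delta$ such that each $\theta_v$ varies by less than $\varepsilon$ on each simplex. Restricting the maximum in \eqref{eq:green} to $\Xi$ changes it by at most $\varepsilon$, and not at all for $v\notin\Sigma$.

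By Dirichlet's unit theorem, the logarithms of the $(\Sigma\cup\{v_0\})$-units form a lattice of full rank in $\bbR^\Sigma$. Take $q$ large with $q\Xi\subset\bbZ^n$. For each $\xi\in\Xi$ there is then such a unit $b_\xi$ with $q^{-1}\log|b_\xi|_v$ positive and within $\varepsilon$ of $\theta_v(\xi)$ for all $v\in\Sigma$. The product formula gives $|b_\xi|_{v_0}<1$. The sections $z^{q\xi}$ and $b_\xi z^{q\xi}$, for $\xi\in\Xi$, generate $\cO(qD)$. The Green function of their Weil metric, divided by $q$, is within $2\varepsilon$ of \eqref{eq:green} for $v\in\Sigma$ and equal to it for $v\notin\Sigma$.
\end{proof}

\begin{theorem}\label{thm:toric}
Let $\ov D_0,\dots,\ov D_d$ be semipositive toric adelic divisors on $T$, let $E$ be the divisor \eqref{eq:E}, and let $(\zeta_j)_j$ be generic and small in $\bbT^m(\ov\bbQ)$. Then
\[
\lim_{j\to\infty}\adeg(\ov D_0,\dots,\ov D_d\mid Z_{\zeta_j})
=\sum_v n_v\MI(\theta_{0,v},\dots,\theta_{d,v},\rho_{1,v}^\vee,\dots,\rho_{m,v}^\vee)-\hh(E).
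\]
\end{theorem}

\begin{proof}
\emph{Reductions.} By the projection formula, a toric modification of $T$ changes no term. So we may assume that $T$ is smooth and projective and carries the Ronkin divisors $\ov M_i$ of the $f_i$. By Section \ref{sec:toric}, the sum of mixed integrals equals
\[
I=\adeg(\ov D_0,\dots,\ov D_d,\ov M_1,\dots,\ov M_m\mid T).
\]
Let $s_i(t_i)$ be the section $f_i(t_i^{-1}z)$ of $\cO(M_i)$. It is a combination of the terms of $f_i$ whose coefficients are distinct monomials in $t_i$. Its value at each point of $T$ is thus a non-zero Laurent polynomial in $t_i$. It follows that $s_1,\dots,s_m$ meet both $T\times\bbT^m$ and $(T\setminus\bbT)\times\bbT^m$ properly, and that the same holds in the fibres over a dense open set $U\subset\bbT^m$. Therefore
\[
V=\cdiv s_1\cdots\cdiv s_m\cdot[T\times\bbT^m],\qquad Z_t=\cdiv s_1(t_1)\cdots\cdiv s_m(t_m)\cdot[T]
\]
for $t\in U$. In particular, the degrees of $Z_t$ are
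\[
\delta_i=\deg(D_0\cdots D_{i-1}D_{i+1}\cdots D_d\,M_1\cdots M_m\mid T).
\]
Write $\Phi(t)=\adeg(\ov D_0,\dots,\ov D_d\mid Z_t)$. Adding a constant to a Green function of $\ov D_i$ changes $\Phi(t)$ and $I$ by the same amount. By \eqref{eq:lipschitz}, both depend continuously on the metrics, uniformly in $t\in U$. The divisor $E$ does not depend on the metrics, and all three terms are homogeneous in each $\ov D_i$. By Lemma \ref{lem:approx}, we may thus assume that $\ov D_i$ carries the Weil metrics of a tuple $x_i$ of $r_i$ generating sections. Put $C=\sum_{i=0}^dr_i\delta_i$.

\emph{Two estimates.} Let $R$ be a resultant of $T$ for $x_0,\dots,x_d$ and the terms of $f_1,\dots,f_m$. Substitute the coefficients of $s_1(t_1),\dots,s_m(t_m)$ for the last $m$ groups of variables. We obtain $P(u,t)=\sum_\alpha p_\alpha(t)u^\alpha$, and we put $p=(p_\alpha)$. For $t\in U(\ov\bbQ)$, the polynomial $P(\,\cdot\,,t)$ is a resultant of $Z_t$ by \eqref{eq:cut}. So Corollary \ref{cor:height} gives
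\begin{equation}\label{eq:first}
|\Phi(t)-h(p(t))|\le2C\log2 .
\end{equation}

The definition of the Ronkin metric says that $\mah_z(s_i)=0$ for $z\in\bbT_v^{\an}$. This extends to $T_v^{\an}$ by density, because the Mahler measure is continuous in the coefficients (see \cite{Boy} for the complex case). Apply Proposition \ref{prop:average} to $T$, with $\varepsilon=0$ for the $s_i$ and $\varepsilon=r_i\log^+|2|_v$ for the $u_i\cdot x_i$. It shows that $c_v(T,R)$ is within $C\log^+|2|_v$ of $\mah_v(P)$. So is $\mah_v(p)$: this is clear at finite places, and at infinite places we average \eqref{eq:mahler} for $P(\,\cdot\,,t)$ over $t$. By \eqref{eq:global},
\begin{equation}\label{eq:second}
|I-\hh(p)|\le2C\log2 .
\end{equation}

\emph{The common factor.} We claim that $g=\gcd(p_\alpha)$ has divisor $E$. Fix a prime divisor $\Gamma\subset\bbT^m$ with generic point $\eta$. For general $a$ over $K$ we have $\ord_\Gamma g=\ord_\Gamma P(a,\,\cdot\,)$, and Lemma \ref{lem:basechange} gives
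\[
\cdiv P(a,\,\cdot\,)=\pi_*\bigl(\cdiv(a_0\cdot x_0)\cdots\cdiv(a_d\cdot x_d)\cdot V\bigr).
\]
Let $W$ be a component of $V$, so that $\dim W=\dim\Gamma+d+1$. If $\pi(W)=\Gamma$, then $W$ contributes $\operatorname{mult}_W(V)\deg(D_0\cdots D_d\mid W_\eta)$ to the coefficient of $\Gamma$. Otherwise the fibre of $W$ over $\eta$ has dimension at most $d$. Then $d+1$ general sections have no common zero on it, and $W$ contributes nothing. This proves the claim.

\emph{Conclusion.} Lemma \ref{lem:small} now says that $h(p(\zeta_j))\to\hh(p)-\hh(E)$. With \eqref{eq:first} and \eqref{eq:second}, this gives
\[
\limsup_j\bigl|\Phi(\zeta_j)-I+\hh(E)\bigr|\le4C\log2 .
\]
Replace each $\ov D_i$ by $\ell\ov D_i$, and the entries of $x_i$ by their $\ell$-th powers. The left side is multiplied by $\ell^{d+1}$ and the right side by $\ell^d$. As $\ell$ is arbitrary, the left side is zero.
\end{proof}

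\begin{corollary}\label{cor:gualdi}
Gualdi's formula holds if and only if $\hh(E)=0$. Suppose that, for every choice of irreducible factors $g_i$ of $f_i$ over $\ov\bbQ$, general translates of the hypersurfaces $g_i=0$ have a common point in $\bbT$. Then $E=0$. This applies in particular if the $f_i$ are absolutely irreducible and $Z_t\ne0$ for general $t$.
\end{corollary}

\begin{proof}
The first claim restates Theorem \ref{thm:toric}. The map $(z,t)\mapsto(z,t_1^{-1}z,\dots,t_m^{-1}z)$ identifies $|V|\cap(\bbT\times\bbT^m)$ with $\bbT\times\prod_i\{f_i=0\}$. So the components of $V$ over $\ov\bbQ$ correspond to the choices of factors $g_i$. The hypothesis says that each of them dominates $\bbT^m$, and then the sum \eqref{eq:E} is empty.
\end{proof}

We end by checking, independently of Theorem \ref{thm:toric}, that the term $\hh(E)$ is needed.

\begin{example}\label{ex:counter}
Let $K=\bbQ$, $T=\bbP^1\times\bbP^1$ and
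\[
f_1=(z_1-2)(z_2-1),\qquad f_2=z_1-3 .
\]
Let $\ov D_0$ be the divisor $z_2=\infty$ with the Green functions $\log^+|z_2|_v$. Write $t_i=(t_{i1},t_{i2})$. If $2t_{11}\ne3t_{21}$, then $Z_t$ is the single point $(3t_{21},t_{12})$. Its height is $\height(t_{12})$, which tends to $0$ along any small sequence.

Now fix a place $v$, and put $a=\log|2|_v$ and $b=\log|3|_v$. The function $\theta_{0,v}$ is zero on $\{0\}\times[0,1]$, and
\[
\rho_{1,v}^\vee(\xi)=(1-\xi_1)a\ \text{ on }[0,1]^2,\qquad\rho_{2,v}^\vee(\xi)=(1-\xi_1)b\ \text{ on }[0,1]\times\{0\}.
\]
Their sup-convolution on $[0,2]\times[0,1]$ depends only on $\xi_1$, and interpolates linearly between the values $a+b$, $\max(a,b)$ and $0$ at $\xi_1=0,1,2$. Its integral is $J=\frac{a+b}2+\max(a,b)$. Grouping the terms of the mixed integral by the number of functions involved, we get
\[
\MI(\theta_{0,v},\rho_{1,v}^\vee,\rho_{2,v}^\vee)=2J-\Bigl(J+a+\frac b2\Bigr)+\frac a2=\max(a,b).
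\]
The sum over all places is $h(2,3)=\log3$, so the formula without $\hh(E)$ fails. In accordance with Theorem \ref{thm:toric}, the component $z_1=2t_{11}=3t_{21}$ of $V$ gives $E=\cdiv(2t_{11}-3t_{21})$ and $\hh(E)=\log3$.
\end{example}

\end{document}
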